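\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\O{\mathcal{O}}
\def\cG{\mathcal{G}}
\def\cE{\mathcal{E}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cW{\mathcal{W}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\bY{\mathbf{Y}}
\def\bX{\mathbf{X}}
\def\bZ{\mathbf{Z}}
\def\bb{\mathbf{b}}
\def\eps{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}{Remark}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\title[Poisson control variates for RWM chains in high dimensions]{Poisson control
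variates for Random walk Metropolis chains in high dimensions: the limiting variance
and corrections of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mijatovi\'c and Vogrinc built a control variate for the $d$-dimensional Random walk
Metropolis chain with an IID target from the Poisson equation of its Langevin limit.
They bounded the resulting asymptotic variance by a constant times $\log(d)/d$ times
the relaxation time of the chain. We prove that this asymptotic variance is bounded
in $d$ and converges to an explicit limit, which is positive apart from a few
exceptional cases. We need weaker assumptions on the target, and of the observable
only that it lies in $L^p$ for some $p>2$. No estimate of the spectral gap is used;
under the original assumptions the gap can be as small as $2^{-d}$. The endpoint
$p=2$ holds for regular targets and fails in general. For smooth targets and
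observables and every $N$, we construct a corrected control variate with asymptotic
variance $\O(d^{-N})$.
\end{abstract}

\maketitle

\section{Introduction}

The asymptotic variance of a Markov chain Monte Carlo estimator determines how many
steps of the chain are worth one independent sample. For the Random walk Metropolis
(RWM) chain with a product target on $\RR^d$, the diffusion limit of Roberts, Gelman
and Gilks~\cite{RGG} indicates that this number is proportional to $d$. This paper
determines how much of that growth is removed by a control variate derived from the
diffusion limit.

Let $\rho$ be a density on $\RR$ and put $\rho_d(\bx):=\prod_{i=1}^d\rho(x_i)$. Let
$\{\bX^d_n\}_{n\in\NN}$ be the stationary RWM chain with target $\rho_d$, proposal
covariance $(l^2/d)I_d$, kernel $P_d$ and spectral gap $1-\lambda_d$. Given a function
$f$ of the first coordinate, let $\hat f$ solve the Poisson equation for $f$ and the
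limiting Langevin diffusion. Mijatovi\'c and Vogrinc~\cite{MV} introduced the
estimator in the central limit theorem (CLT)
\begin{equation}\label{eq:CLT}
\sqrt n\Big(\frac1n\sum_{i=1}^n\big(f+d(P_d\hat f-\hat f)\big)(\bX^d_i)-\rho(f)\Big)
\Longrightarrow N(0,\hat\sigma^2_{f,d}),\qquad n\to\infty,
\end{equation}
and proved that
\begin{equation}\label{eq:MV}
\hat\sigma^2_{f,d}\le C_f\,\frac{\log d}{d(1-\lambda_d)}.
\end{equation}
The heuristic $1-\lambda_d\asymp1/d$ led them to the order $\O(\log d)$, and they left
open whether~\eqref{eq:MV} is optimal in $d$. Andrieu, Lee, Power and Wang~\cite{ALPW}
have since proved the heuristic for strongly convex potentials with bounded Hessian,
and the acceptance bounds of Power~\cite{Power} extend it to some steeper product
targets. For such targets~\eqref{eq:MV} gives $\hat\sigma^2_{f,d}=\O(\log d)$, which is
the best earlier bound we know of.

Our main result, Theorem~\ref{thm:main}, states that for every $p>2$ and
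$f\in L^p(\rho)$,
$$\sup_d\hat\sigma^2_{f,d}\le C_p\|f-\rho(f)\|_p^2\qquad\text{and}\qquad
\lim_{d\to\infty}\hat\sigma^2_{f,d}=\hat\sigma^2_{f,\infty},$$
where $\hat\sigma^2_{f,\infty}$ is explicit and, with a few exceptions, strictly
positive. So the exact order in $d$ is that of independent sampling. The spectral gap,
the logarithm and all smoothness of $f$ have been removed, and our assumptions on
$\rho$ are weaker than those in~\cite{MV}. The gap has to be removed rather than
estimated: Proposition~\ref{prop:counter} gives a density admitted in~\cite{MV} with
$1-\lambda_d\le2^{-d}$, for which the right-hand side of~\eqref{eq:MV} is exponentially
large.

The limit $\hat\sigma^2_{f,\infty}$ is caused by the fluctuations of the empirical
measure of the other $d-1$ coordinates, which perturb the acceptance rate by
$\O(d^{-1/2})$. Their effect can be cancelled in turn. For smooth $\rho$ and $f$ and
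every $N\in\NN$, Theorem~\ref{thm:orders} adds finitely many $U$-statistics to $\hat f$
and obtains an asymptotic variance $\O(d^{-N})$.

There are two main steps in the proofs. The first is a bound of order $d\|g\|_p^2$,
$p>2$, on the asymptotic variance of an arbitrary function $g$ on $\RR^d$
(Theorem~\ref{thm:general}). As in~\cite{ALPW}, we transfer an isoperimetric inequality
of the target to the chain through the acceptance rate. We do this by smoothing test
functions, which requires only negative moments of the acceptance rate instead of a
uniform lower bound. The second step writes the Metropolis kernel, by Fourier
inversion, as a mixture of complex product kernels. This yields expansions of $P_d$ in
$L^p$ with no exceptional set; such a set is the source of the logarithm
in~\eqref{eq:MV}.

We mention some further related work. Dirichlet forms were brought to optimal scaling
in~\cite{ZBK}. Weak Poincar\'e inequalities as a substitute for the spectral gap of
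Metropolis chains are developed in~\cite{ALPW2}. In~\cite{BDMMR} the asymptotic
variance of the RWM chain is compared with that of the Langevin diffusion in fixed
dimension, as the step size vanishes. In~\cite{ADT} approximate Poisson solutions for
Gaussian targets, depending on all coordinates, are fitted numerically. The dependence
of the RWM dynamics on the empirical measure also underlies the mean-field limit
of~\cite{JLM}. Cancelling residuals by successive correctors, as we do for
Theorem~\ref{thm:orders}, is a classical device of homogenisation theory.

Section~\ref{sec:results} states the assumptions and results, and
Section~\ref{sec:discussion} discusses them and works out the Gaussian case. The proofs
are in Section~\ref{sec:proofs}. They draw on the estimates of
Section~\ref{sec:technical}, which use no result of the earlier sections.

\section{Results}\label{sec:results}

Fix $l>0$, let $d\ge2$ and put $\eps:=l/\sqrt d$. The accelerated generator
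$\cG_d:=d(P_d-I)$ is
$$\cG_du(\bx)=d\,\EE\big[(u(\bY)-u(\bx))\,\alpha(\bx,\bY)\big],\qquad
\alpha(\bx,\by):=1\wedge\frac{\rho_d(\by)}{\rho_d(\bx)},$$
where $\bY=\bx+\eps\bZ$ and $\bZ\sim N(0,I_d)$. A function on $\RR^m$, $m\le d$, is
identified with a function of the first $m$ coordinates. Unless stated otherwise,
$\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ refer to the appropriate measure
$\rho_m$, and exponents $p$ are finite. We write $\var_d(g)$ for the asymptotic
variance of the ergodic averages of $g\in L^2(\rho_d)$.

\begin{defin}
A function $v$ on $\RR^m$ is \textbf{moderate} if $\rho_m^\eta v$ is bounded for every
$\eta>0$. The space $\cD_m$ consists of the smooth functions on $\RR^m$ that are
moderate together with all their partial derivatives.
\end{defin}

Our standing assumption is that $\rho$ is a strictly positive $C^2$ density whose score
$b:=(\log\rho)'$ satisfies
\begin{equation}\label{eq:A}\tag{A}
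\limsup_{|x|\to\infty}\,\sgn(x)\,b(x)<0\qquad\text{and}\qquad b'\text{ is moderate}.
\end{equation}
In~\cite{MV} it is assumed that $\sgn(x)b(x)\to-\infty$, and that $\log\rho$ and its
first four derivatives, as well as $f$ and $f'$, are $\O(e^{s|x|})$ for every $s>0$.
Those conditions imply~\eqref{eq:A} and $f\in L^p(\rho)$ for all $p$.
Assumption~\eqref{eq:A} also admits exponential and doubly exponential tails, for
instance the logistic and Gumbel densities. For the endpoint $p=2$ only, we use the
regularity condition
\begin{equation}\label{eq:R}\tag{R}
|b'|\le C+\vartheta b^2\qquad\text{for some }C<\infty\text{ and }\vartheta<1 .
\end{equation}
It holds for these two densities, for finite Gaussian mixtures and for polynomial
potentials.

Let $\Phi$ be the standard normal distribution function, $J:=\rho(b^2)$ and
$$a:=\Phi\Big(-\frac{l\sqrt J}2\Big),\qquad
\kappa:=\frac1{l\sqrt J}\,\Phi'\Big(\frac{l\sqrt J}2\Big),\qquad
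\omega:=\frac{l^4}4(2\kappa-a).$$
Mills' inequality gives $\omega>0$. On $\RR^m$ put $\bb(\bx):=(b(x_1),\dots,b(x_m))$
and $L:=\Delta+\bb\cdot\nabla$. The Langevin limit in~\cite{RGG} has generator
$\cG:=al^2L$ on $\RR$, and the solution of $\cG\hat f=\rho(f)-f$ used
in~\eqref{eq:CLT} is
\begin{equation}\label{eq:fhat}
\hat f(x):=\int_0^x\frac{dy}{al^2\rho(y)}\int_{-\infty}^y(\rho(f)-f(s))\rho(s)\,ds .
\end{equation}
Thus $\hat\sigma^2_{f,d}=\var_d(f+\cG_d\hat f)=\var_d(\cG_d\hat f-\cG\hat f)$.

To describe the limit we need two functions of $\rho$-mean zero,
$$r:=b'+b^2=\rho''/\rho,\qquad\psi:=\tfrac14l^4\big(ar-\kappa(b^2-J)\big),$$
and, for a function $u$ on $\RR$, the kernel
\begin{equation}\label{eq:F}
F_u(x,y):=Lu(x)\,\psi(y)-\omega\,b(x)u'(x)\,r(y).
\end{equation}
For $k\ge0$ let $\cH_k$ be the space of functions
$U(x,y_1,\dots,y_k)\in L^2(\rho_{k+1})$ with $\rho$-mean zero in each $y_j$. On $\cH_k$
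define
$$\cA_k:=al^2L+\omega\sum_{j=1}^kR_j,\qquad
R_jU:=r(y_j)\int U\,r(y_j)\rho(y_j)\,dy_j .$$
For $k\ge1$ the operator $-\cA_k$ is self-adjoint and bounded below by a positive
constant (Lemma~\ref{lem:Ak}).

\begin{thm}\label{thm:main}
Let $p>2$, or let $p=2$ and assume~\eqref{eq:R}. There is a constant $C=C(\rho,l,p)$
such that the following statements hold for every $f\in L^p(\rho)$.
\begin{enumerate}[(a)]
\item For every $d\ge2$, CLT~\eqref{eq:CLT} holds and
$\hat\sigma^2_{f,d}\le C\|f-\rho(f)\|_p^2$.
\item $\displaystyle\lim_{d\to\infty}\hat\sigma^2_{f,d}=\hat\sigma^2_{f,\infty}
:=2\big\langle F_{\hat f},(-\cA_1)^{-1}F_{\hat f}\big\rangle$.
\item If $\rho$ is neither Gaussian nor proportional to $\cosh(c_1x+c_2)^{-c_3}$, then
$\hat\sigma^2_{f,\infty}>0$ unless $f$ is constant. For these two families, the $f$
with $\hat\sigma^2_{f,\infty}=0$ form, modulo constants, a space of dimension at most
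one.
\end{enumerate}
\end{thm}

Our second result lowers the variance further. Put $\cK_k:=\cH_k\cap\cD_{k+1}$ and let
$\cK$ be the algebraic direct sum of the $\cK_k$, $k\ge0$; we call $k$ the degree. For
$U\in\cH_k$ define
$$\Sigma_dU(\bx):=d^{-k/2}\sum U(x_1,x_{i_1},\dots,x_{i_k}),$$
where the sum is over $k$-tuples of distinct indices in $\{2,\dots,d\}$, and extend
$\Sigma_d$ linearly to $\cK$.

\begin{thm}\label{thm:orders}
Let $b,f\in\cD_1$. There are $U_1,U_2,\ldots\in\cK$, not depending on $d$ and with
$U_1=(-\cA_1)^{-1}F_{\hat f}$, such that for every $N\in\NN$ the function
$\hat f_{N,d}:=\hat f+\sum_{j=1}^Nd^{-j/2}\Sigma_dU_j$ satisfies
$$\var_d\big(f+d(P_d\hat f_{N,d}-\hat f_{N,d})\big)=\O(d^{-N})
\qquad\text{as }d\to\infty .$$
\end{thm}

In both theorems the following estimate takes the place of the spectral gap.

\begin{thm}\label{thm:general}
For every $p>2$ there is $C=C(\rho,l,p)$ such that, for all $d\ge2$ and
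$g\in L^p(\rho_d)$, the ergodic averages of $g$ satisfy the CLT and
$\var_d(g)\le Cd\,\|g-\rho_d(g)\|_p^2$.
\end{thm}

Neither Theorem~\ref{thm:general} nor Theorem~\ref{thm:main}(a) extends to $p=2$
without an additional assumption.

\begin{prop}\label{prop:counter}
There is a smooth density $\rho$ satisfying the assumptions of~\cite{MV} such that, for
every $l>0$,
\begin{enumerate}[(a)]
\item $1-\lambda_d\le2^{-d}$ for all $d\ge2$;
\item there are $c>0$ and indicators $f_d$ of half-lines with
$\hat\sigma^2_{f_d,d}\ge c\sqrt d\,(\log d)^{-2}\Var_\rho(f_d)$ for all large $d$.
\end{enumerate}
\end{prop}

\section{Discussion and an example}\label{sec:discussion}

\subsection{Discussion}
Without the control variate the asymptotic variance is
\begin{equation}\label{eq:plain}
\var_d(f)=2d\,\langle f-\rho(f),\hat f\rangle+\O(\sqrt d),\qquad f\in L^p(\rho),\ p>2;
\end{equation}
see Remark~\ref{rem:plain}. Whenever $\hat\sigma^2_{f,\infty}>0$, the variance
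reduction $\var_d(f)/\hat\sigma^2_{f,d}$ is therefore asymptotic to an explicit
multiple of $d$. The rate suggested in~\cite{MV} was $d/\log d$. Since indicators are
allowed, the results cover the estimation of probabilities.

Like~\eqref{eq:MV}, our theorems concern estimators in which $P_d$ is applied exactly.
They do not account for the cost or the error of evaluating this expectation
numerically.

\subsection{The Gaussian target}
Let $\rho$ be standard normal and $f(x)=x$. Then $J=1$, $\hat f(x)=x/(al^2)$ and
$r(y)=y^2-1$. The function $U(x,y):=x(y^2-1)$ satisfies $\|U\|_2^2=2$,
$$F_{\hat f}=\frac{l^2(3\kappa-2a)}{4a}\,U\qquad\text{and}\qquad
-\cA_1U=(3al^2-2\omega)U .$$
Hence
$$\hat\sigma^2_{f,\infty}=\frac{l^2(3\kappa-2a)^2}{2a^2\big(6a-l^2(2\kappa-a)\big)},
\qquad
\hat f_{1,d}(\bx)=\frac{x_1}{al^2}+\frac{(3\kappa-2a)\,x_1}{2a\big(6a-l^2(2\kappa-a)\big)}
\cdot\frac1d\sum_{i=2}^d(x_i^2-1).$$
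At the usual tuning $l=2.38$ the plain average has asymptotic variance about $3.02\,d$.
For the estimator in~\eqref{eq:CLT} it tends to about $0.09$, and for the estimator
based on $\hat f_{1,d}$ it is $\O(1/d)$. The factor $3\kappa-2a$ vanishes at
$l\approx2.75$, so the exception in Theorem~\ref{thm:main}(c) does occur.

\section{Proofs}\label{sec:proofs}

Constants $c,C\in(0,\infty)$ may change from line to line. They may depend on $\rho$,
$l$ and the exponents, and in asymptotic expansions also on the function being expanded
and the order, but never on $d$. We write $\bx=(x,\bx')\in\RR\times\RR^{d-1}$, denote
integration against $\rho_{d-1}(\bx')d\bx'$ by $\EE'$, and put
$$\|w\|_{2,q}:=\Big(\int\|w(x,\cdot)\|_q^2\,\rho(x)\,dx\Big)^{1/2}.$$
The density of $N(0,\eps^2I)$, in any dimension, is $\gamma$. For $x,y\in\RR$ let
$$\delta u:=u(y)-u(x),\qquad t=t(x,y):=\log\frac{\rho(y)}{\rho(x)},\qquad
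\mu(dx,dy):=\gamma(y-x)\big(\rho(x)\wedge\rho(y)\big)dx\,dy,$$
and let $[x,y]$ be the interval between $x$ and $y$, in either order. The measure $\mu$
is symmetric and its marginals are at most $\rho$. Define
$$M(s):=1+\sup_{y\ne s}\frac{1\wedge|t(s,y)|}{|y-s|},\qquad
\|u\|_*:=\|u''\|_2+\|Mu'\|_2 .$$
Let $\cW$ be the space of $u\in C^1(\RR)$ with $u'$ locally absolutely continuous and
$\|u\|_*<\infty$. Let $\cC:=\{u:u'\in C_c^\infty(\RR)\}$ and
$\cC_0:=\{u\in\cC:\rho(u)=0\}$.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

Put $k_d(\bx,\by):=\gamma(\by-\bx)\alpha(\bx,\by)$. The Dirichlet form of $P_d$ is
$$\cE_d(w)=\tfrac12\rho_d(\Gamma w),\qquad
\Gamma w(\bx):=\int(w(\by)-w(\bx))^2k_d(\bx,\by)\,d\by .$$
For $g\in L^2(\rho_d)$ with mean zero and spectral measure $E_g$, let
$$\|g\|_{-1}:=\sup\{\langle g,w\rangle:\ w\text{ bounded},\ \cE_d(w)\le1\}
=\Big(\int\frac{E_g(d\lambda)}{1-\lambda}\Big)^{1/2}.$$
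The chain is stationary, reversible and ergodic. By the theorem of Kipnis and
Varadhan~\cite{KV}, if $\|g\|_{-1}<\infty$ then the CLT holds for $g$, with
\begin{equation}\label{eq:KV}
\var_d(g)=\int\frac{1+\lambda}{1-\lambda}E_g(d\lambda)=2\|g\|_{-1}^2-\|g\|_2^2 .
\end{equation}
So the task is to control $\|\cG_du-\cG u\|_{-1}$ for $u=\hat f$. We first show that a
test function of small energy is close to a function with a small gradient.

\begin{prop}\label{prop:smooth}
Let $1<q<2$. Every bounded measurable $w$ on $\RR^d$ is a sum $w=w_0+w_1$ of bounded
functions, with $w_1$ locally Lipschitz and
\begin{equation}\label{eq:split}
\|w_0\|_{2,q}+\eps\big\||\nabla w_1|\big\|_{2,q}\le C\cE_d(w)^{1/2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:split2}
\eps\|w-\rho_d(w)\|_{2,q}+\Big(\int\|w(y,\cdot)-w(x,\cdot)\|_q^2\,d\mu\Big)^{1/2}
\le C\cE_d(w)^{1/2}.
\end{equation}
\end{prop}

This gives Theorem~\ref{thm:general}. It also lets us move one derivative from $u$ to
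the test function, so that the next bound involves only two derivatives of $u$, and
hence none of $f$.

\begin{prop}\label{prop:uniform}
For all $u\in\cW$ and $d\ge2$ we have $\|\cG_du-\cG u\|_{-1}\le C\|u\|_*$.
\end{prop}

By density, it then suffices to compute the limit for $u\in\cC$. For this we need the
first correction to the generator. Write
$S_d(v):=d^{-1/2}\sum_{i=2}^d(v(x_i)-\rho(v))$. For moderate $v$ this is bounded in
every $L^p$, uniformly in $d$.

\begin{prop}\label{prop:expand}
Let $m\in\{1,2\}$ and let $U$ be a smooth function on $\RR^m$, bounded together with
each of its derivatives. Then, in $L^4(\rho_d)$,
$$\cG_dU=al^2LU+d^{-1/2}\big(LU\cdot S_d(\psi)-\omega\,(\bb\cdot\nabla U)\,S_d(r)\big)
+o(d^{-1/2}).$$
\end{prop}

The case $m=1$ says that $\cG_du-\cG u$ is close to $d^{-1/2}\Sigma_dF_u$. The case
$m=2$ shows that $\cG_d$ acts on such sums as $\cA_1$ acts on their kernels.

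\subsection{Proofs of Proposition~\ref{prop:smooth} and Theorem~\ref{thm:general}}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Let $\zeta$ be a smooth probability density supported in $(-1,1)$, and let
$\varsigma:\RR\to[-1,1]$ be smooth with $\varsigma(x)=\sgn(x)$ for $|x|\ge1$. Put
$Q_1(x,y):=\eps^{-1}\zeta\big((y-x)/\eps+\varsigma(x)\big)$. On the support of $Q_1$ we
have $|y-x|\le2\eps\le2l$, and for large $|x|$ the step from $x$ to $y$ is directed
towards the origin. By~\eqref{eq:A}, $\rho(y)\ge c\rho(x)$ on this support. Hence
$$Q_1+\eps|\partial_xQ_1|\le C\gamma(y-x)\,(1\wedge e^{t}).$$
Let $\alpha'(\bx',\by'):=1\wedge(\rho_{d-1}(\by')/\rho_{d-1}(\bx'))$ and
$$Q(\bx,\by):=Q_1(x,y)\gamma(\by'-\bx')\alpha'(\bx',\by'),\qquad
\bar\alpha(\bx'):=\int Q(\bx,\by)\,d\by=\EE[\alpha'(\bx',\bY')].$$
We have $(1\wedge e^t)\alpha'\le\alpha$ and
$|\nabla_{\bx'}\alpha'|\le|\bb(\bx')|\alpha'$. Therefore $Q\le Ck_d$ and, for every
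unit vector $\mathbf e=(e,\mathbf e')$, the weak derivative in $\bx$ satisfies
\begin{equation}\label{eq:dQ}
|\partial_{\mathbf e}Q|\le Ck_d\cdot
\big(\eps^{-1}+\eps^{-2}|\mathbf e'\cdot(\by'-\bx')|+|\bb(\bx')|\big).
\end{equation}

Define $w_1(\bx):=\bar\alpha(\bx')^{-1}\int w(\by)Q(\bx,\by)\,d\by$, which is bounded
and locally Lipschitz, and $w_0:=w-w_1$. By Cauchy--Schwarz,
$|w_0|\le C\bar\alpha^{-1}(\Gamma w)^{1/2}$, and so
$$\int(w(\by)-w_1(\bx))^2k_d(\bx,\by)\,d\by\le2\Gamma w+2w_0^2
\le C\bar\alpha^{-2}\Gamma w .$$
Now
$\partial_{\mathbf e}w_1=\bar\alpha^{-1}\int(w(\by)-w_1(\bx))\,\partial_{\mathbf e}Q\,d\by$.
Apply~\eqref{eq:dQ} and Cauchy--Schwarz, using $k_d\le\gamma(\by-\bx)$ and
$\int|\mathbf e'\cdot\mathbf h'|^2\gamma(\mathbf h)\,d\mathbf h\le\eps^2$. Taking the
supremum over a countable dense set of $\mathbf e$, we get almost everywhere
$$|w_0|+\eps|\nabla w_1|\le C\,\bar\alpha(\bx')^{-2}\big(1+\eps|\bb(\bx')|\big)\,
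(\Gamma w)^{1/2}.$$
The factor in front of $(\Gamma w)^{1/2}$ depends only on $\bx'$. Each of its moments
is bounded uniformly in $d$, by Lemma~\ref{lem:accept} and because
$\eps^2|\bb(\bx')|^2=l^2d^{-1}\sum_{i\ge2}b(x_i)^2$. H\"older's inequality in $\bx'$,
followed by integration in $x$, gives~\eqref{eq:split}.

The Poincar\'e inequality~\eqref{eq:poincare}, applied in $\bx'$ with exponent $q$ and
in $x$ with exponent $2$, gives
$$\|w_1-\rho_d(w_1)\|_{2,q}\le\|w_1-\EE'w_1\|_{2,q}+\|\EE'w_1-\rho_d(w_1)\|_2
\le C\big\||\nabla w_1|\big\|_{2,q}.$$
Also $\|w_1(y,\cdot)-w_1(x,\cdot)\|_q\le\int_{[x,y]}\|\partial_1w_1(s,\cdot)\|_q\,ds$,
and by~\eqref{eq:average} this has $L^2(\mu)$-norm at most
$C\eps\|\partial_1w_1\|_{2,q}$. The contribution of $w_0$ to the left-hand side
of~\eqref{eq:split2} is at most $C\|w_0\|_{2,q}$. So~\eqref{eq:split2} follows
from~\eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
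Let $q$ be conjugate to $p>2$ and let $\rho_d(g)=0$. By H\"older's inequality,
$\langle g,w\rangle\le\|g\|_{2,p}\|w-\rho_d(w)\|_{2,q}$. Thus~\eqref{eq:split2} yields
\begin{equation}\label{eq:H-1}
\|g\|_{-1}\le C\sqrt d\,\|g\|_{2,p}\le C\sqrt d\,\|g\|_p,
\end{equation}
and~\eqref{eq:KV} completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:uniform}}

Fix a bounded $w$ with $\rho_d(w)=0$ and $\cE_d(w)\le1$. We must show that
$|\langle\cG_du-\cG u,w\rangle|\le C\|u\|_*$. For fixed $d$ and $w$ the left-hand side
is continuous with respect to $\|\cdot\|_*$, and $\cC$ is dense, by
Lemma~\ref{lem:poisson}(a). So let $u\in\cC$. We use Proposition~\ref{prop:smooth} with
$q=4/3$, and the estimate
\begin{equation}\label{eq:du}
d\,\big\|(\eps+1\wedge|t|)\,\delta u\big\|_{L^2(\mu)}\le C\|u\|_*
\end{equation}
from Lemma~\ref{lem:discrete}. With the symmetric measure
$\mu_d(d\bx,d\by):=\rho_d(\bx)k_d(\bx,\by)\,d\bx\,d\by$ we have
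$$\langle\cG_du,w\rangle=d\int\delta u\;w(\bx)\,d\mu_d .$$
We split the integral according to the size of $t=t(x,y)$.

The set $\{|t|>1\}$ is symmetric, so its contribution equals
$-\frac d2\int_{|t|>1}\delta u\,(w(\by)-w(\bx))\,d\mu_d$. The $(x,y)$-marginal of
$\mu_d$ is at most $\mu$, since the integral of a minimum is at most the minimum of the
integrals. By Cauchy--Schwarz and~\eqref{eq:du}, this contribution is $\O(\|u\|_*)$.

On $\{|t|\le1\}$ we integrate out $\by'$ and apply Lemma~\ref{lem:beta}. The
contribution is
$$d\int_{|t|\le1}\delta u\;
\EE'\big[w(x,\cdot)\big(2a+\beta_1(\cdot,t)+\beta_2(\cdot,t)\big)\big]\,d\mu,$$
where $\beta_1$ is even in $t$, $\|\beta_1(\cdot,t)\|_4\le C(\eps+|t|)$ and
$\|\beta_2(\cdot,t)\|_4\le C\eps(\eps+|t|)$. The term with $\beta_2$ is at most
$C\|u\|_*\,\eps\|w\|_{2,q}\le C\|u\|_*$ in absolute value, by~\eqref{eq:du}
and~\eqref{eq:split2}. Since $\beta_1$ is even, exchanging $x$ and $y$ turns the term
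with $\beta_1$ into
$$-\frac d2\int_{|t|\le1}\delta u\;
\EE'\big[(w(y,\cdot)-w(x,\cdot))\beta_1(\cdot,t)\big]\,d\mu,$$
which is $\O(\|u\|_*)$ by the same two estimates.

With $v:=\EE'w$, the remaining term is $-ad\int_{|t|\le1}\delta u\,\delta v\,d\mu$. As
$\|\delta v\|_{L^2(\mu)}\le C$ by~\eqref{eq:split2}, dropping the restriction $|t|\le1$
costs $\O(\|u\|_*)$. By~\eqref{eq:split}, the functions $v_i:=\EE'w_i$ satisfy
$\|v_0\|_2+\eps\|v_1'\|_2\le C$. Hence~\eqref{eq:consistent} gives
$$-ad\int\delta u\,\delta v\,d\mu=al^2\rho(vLu)+\O(\|u\|_*)
=\langle\cG u,w\rangle+\O(\|u\|_*),$$
which proves the proposition.\qed

\subsection{Proofs of Proposition~\ref{prop:expand} and Theorem~\ref{thm:main}}

We use the notation of Section~\ref{sec:fourier}, with $z=1/8+\mathrm i\xi$. If $U$
depends on the first $m$ coordinates, then~\eqref{eq:mellin} and Fubini's theorem give
\begin{equation}\label{eq:rep}
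\cG_dU=\int H_z\,\Pi_z\,\nu(dz),\qquad H_z:=d\,(T_zU-U\,T_z1).
\end{equation}
The factors $H_z$ and $\Pi_z$ depend on disjoint sets of coordinates, so their $L^4$
norms multiply. If $U\in L^8(\rho_m)$, then $\|H_z\|_4\le2d\|U\|_8$ for all $\xi$.

\begin{proof}[Proof of Proposition~\ref{prop:expand}]
We have $\rho_m^z(\bx)H_z(\bx)=d\,\EE[(U(\bx+\eps\bZ)-U(\bx))\,\rho_m^z(\bx+\eps\bZ)]$,
and $\rho_m^z$ has norm at most $C|z|^2$ in the unweighted Sobolev space
$W^{2,8}(\RR^m)$. Expand $\rho_m^z(\bx+\eps\bZ)$ to second order. The remainder has
$L^8(d\bx)$-norm at most $C\eps^2|z|^2|\bZ|^2$, and this norm is $o(\eps^2)$ for fixed
$z$ and $\bZ$. Expand the increment of $U$ to third order. The terms of orders $\eps$
and $\eps^3$ in the product are odd in $\bZ$ and have mean zero. Hence
$$\big\|H_z-l^2(\tfrac12\Delta U+z\,\bb\cdot\nabla U)\big\|_8\le C\eps|z|^2,$$
and the left-hand side is $o(\eps)$ for fixed $z$.

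By Lemma~\ref{lem:product}(a), the range $|\xi|>\sqrt d$ contributes $\O(de^{-cd})$
to~\eqref{eq:rep}. On the remaining range, Lemma~\ref{lem:product}(c) and dominated
convergence give, in $L^4$,
$$\cG_dU=l^2\int\big(\tfrac12\Delta U+z\,\bb\cdot\nabla U\big)
\Big(1+\frac{l^2}{2\sqrt d}S_d(zb'+z^2b^2)\Big)\Pi^\infty_z\,\nu(dz)+o(d^{-1/2}).$$
By~\eqref{eq:moments} the leading term is $al^2LU$, and the coefficient of $d^{-1/2}$
is
$$\tfrac14l^4\Big(\Delta U\;S_d\big(ab'+(a-\kappa)b^2\big)
+(\bb\cdot\nabla U)\,S_d\big((2a-2\kappa)b'+(2a-3\kappa)b^2\big)\Big).$$
This equals $LU\cdot S_d(\psi)-\omega(\bb\cdot\nabla U)S_d(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) By Lemma~\ref{lem:poisson}(b), $\hat f\in\cW$ and
$\|\hat f\|_*\le C\|f-\rho(f)\|_p$. Apply Proposition~\ref{prop:uniform}
and~\eqref{eq:KV}.

(b) For $u\in\cW$ put $g_d:=\cG_du-\cG u$. We show that
$\var_d(g_d)\to2\langle F_u,(-\cA_1)^{-1}F_u\rangle$. The square roots of both sides are
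seminorms in $u$ that are bounded by $C\|u\|_*$, uniformly in $d$. So we may take
$u\in\cC$. Proposition~\ref{prop:expand} with $m=1$ gives
\begin{equation}\label{eq:gd}
\sqrt d\,g_d=\Sigma_dF_u+o(1)\qquad\text{in }L^4 .
\end{equation}
In particular $\|g_d\|_2\to0$.

Let $U$ belong to the algebraic tensor product $\cC\otimes\cC_0$. Apply
Proposition~\ref{prop:expand} with $m=2$ to each $U(x_1,x_i)$. By exchangeability all
$d-1$ remainders have the same norm, which is $o(d^{-1/2})$. So, in $L^4$,
$$\cG_d\Sigma_dU=al^2\Sigma_dLU+\frac{S_d(\psi)}d\sum_{i\ge2}LU(x_1,x_i)
-\frac{\omega S_d(r)}d\sum_{i\ge2}(\bb\cdot\nabla U)(x_1,x_i)+o(1).$$
By the law of large numbers given $x_1$, the two averages converge in $L^8$. As $U$ has
mean zero in $y$, their limits are $0$ and
$\int b\,\partial_yU\,\rho\,dy=-\int rU\rho\,dy$. Thus
\begin{equation}\label{eq:intertwine}
\cG_d\Sigma_dU=\Sigma_d\cA_1U+o(1)\qquad\text{in }L^4 .
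\end{equation}
Since $\langle\Sigma_dV,\Sigma_dU\rangle=(1-1/d)\langle V,U\rangle$ on $\cH_1$, it
follows that
\begin{equation}\label{eq:energy}
\|d^{-1/2}\cG_d\Sigma_dU\|_{-1}^2=-\langle\cG_d\Sigma_dU,\Sigma_dU\rangle
\longrightarrow-\langle\cA_1U,U\rangle .
\end{equation}
For $V\in\cH_1\cap L^4$ we have
$\EE'(\Sigma_dV)^4\le3(\int V^2\rho\,dy)^2+d^{-1}\int V^4\rho\,dy$, and hence
$\limsup_d\|\Sigma_dV\|_{2,4}\le3^{1/4}\|V\|_2$. Together with~\eqref{eq:H-1},
\eqref{eq:gd} and~\eqref{eq:intertwine}, this gives
\begin{equation}\label{eq:close}
\limsup_{d\to\infty}\|g_d+d^{-1/2}\cG_d\Sigma_dU\|_{-1}\le C\|F_u+\cA_1U\|_2,
\end{equation}
with $C$ independent of $U$. By Lemma~\ref{lem:Ak}, $\cC\otimes\cC_0$ is a core for
$\cA_1$, so we may let $U\to(-\cA_1)^{-1}F_u$ in the graph norm.
Then~\eqref{eq:energy} and~\eqref{eq:close} give
$\|g_d\|_{-1}^2\to\langle F_u,(-\cA_1)^{-1}F_u\rangle$, and (b) follows
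from~\eqref{eq:KV}.

(c) The limit vanishes if and only if $F_{\hat f}=0$. If $\psi$ and $r$ are linearly
independent, this forces $L\hat f=0$, so $f$ is constant. Otherwise $\psi=\lambda r$
for some $\lambda\in\RR$, because $r\ne0$. By~\eqref{eq:A}, $b$ changes sign, so $b^2$
is not constant and $b^2-J$ is a non-zero multiple of $r$. Thus
$b'=\lambda_0+\lambda_1b^2$ for some constants $\lambda_0,\lambda_1$. A non-constant
solution of this equation has a derivative that never vanishes, so $b'<0$
by~\eqref{eq:A}. Evaluating at the zero of $b$ gives $\lambda_0<0$. If $\lambda_1<0$,
the solution blows up at a finite point. If $\lambda_1=0$, then $\rho$ is Gaussian. If
$\lambda_1>0$, then $b$ is a multiple of a hyperbolic tangent and
$\rho\propto\cosh(c_1x+c_2)^{-c_3}$. In the last two cases $F_{\hat f}=0$ means that
$v=\hat f'$ solves $\lambda(v'+bv)=\omega bv$, whose solution space has dimension at
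most one.
\end{proof}

\begin{rema}\label{rem:plain}
Let $\bar f:=f-\rho(f)$ and $g_d:=\bar f+\cG_d\hat f$. In the inner product associated
with $\|\cdot\|_{-1}$,
$\|\bar f\|_{-1}^2=\langle g_d,\bar f\rangle_{-1}+d\langle\hat f,\bar f\rangle$. The
first term is $\O(\sqrt d)$ by Proposition~\ref{prop:uniform} and~\eqref{eq:H-1}. This
proves~\eqref{eq:plain}.
\end{rema}

\subsection{Proof of Theorem~\ref{thm:orders}}

Here $b\in\cD_1$. The symbol $\sim$ denotes an asymptotic series in $L^4(\rho_d)$: for
each $N$, every sufficiently long partial sum leaves an error $\O(d^{-N})$. For
$U\in\cK$ we have $\sup_d\|\Sigma_dU\|_4<\infty$. To see this, split the sum according
to the ordering of the indices and apply Burkholder's inequality~\eqref{eq:burkholder}
to each index in turn, starting from the largest.

\begin{lem}\label{lem:series}
For $U\in\cK_k$ there are $V_0,V_1,\ldots\in\cK$, not depending on $d$, such that
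$$\cG_d\Sigma_dU\sim\sum_{j\ge0}d^{-j/2}\Sigma_dV_j$$
and $V_0-\cA_kU$ has degree $k-2$ (and vanishes if $k\le1$). If $k=0$, then $V_1=F_U$.
\end{lem}

\begin{proof}
Fix $I=(1,i_1,\dots,i_k)$ and apply~\eqref{eq:rep}, with $m=k+1$ and the coordinates
relabelled, to $U(x_I)$. By Lemma~\ref{lem:product}(a) the range $|\xi|>\log d$
contributes less than any power of $1/d$. The following expansions are uniform on
$|\xi|\le\log d$, where powers of $|z|$ are harmless.

By~\eqref{eq:taylor},
$$H_z\sim\sum_{j\ge0}d^{-j}H_{z,j},\qquad
H_{z,j}:=\frac{(l^2/2)^{j+1}}{(j+1)!}\big(D_z^{j+1}U-U\,D_z^{j+1}1\big).$$
Each $H_{z,j}$ is a polynomial in $z$ with coefficients in $\cD_{k+1}$. The operator
$D_z$ is a sum of operators that act on one variable each. Hence $H_{z,j}$ is a sum of
terms that have mean zero in all but at most $j+1$ of the variables $y_1,\dots,y_k$.

Formula~\eqref{eq:taylor} also expands $\varphi_z$ and $\bar\varphi_z$ in powers of
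$1/d$, and $\varphi_z-\bar\varphi_z$ starts at order $1/d$. Taking logarithms shows
that, for fixed $h$, $\bar\varphi_z^{\,d-m-h}$ is $\Pi_z^\infty$ times an asymptotic
series in $1/d$ with constant term $1$ and coefficients polynomial in $z$. So
Lemma~\ref{lem:product}(b) gives
$$\Pi_z\sim\Pi^\infty_z\sum_{i\ge0}d^{-i}\sum_{h=0}^i\sum_K\Psi_{z,i,h}(x_K).$$
Here $K$ runs over the $h$-tuples of distinct indices outside $I$, and $\Psi_{z,i,h}$
is a polynomial in $z$ whose coefficients lie in $\cD_h$ and have mean zero in each
variable. In particular $\Psi_{z,0,0}=1$ and
$\Psi_{z,1,1}=\frac{l^2}2(D_z1-\rho(D_z1))$.

Multiply the two series and integrate. Because $\Pi^\infty_z$ has Gaussian decay, the
integrals of the coefficients may be extended to all $\xi$. We obtain
$$\cG_d[U(x_I)]\sim\sum_{j,i\ge0}d^{-j-i}\sum_{h=0}^i\sum_KW_{j,i,h}(x_I,x_K),\qquad
W_{j,i,h}:=\int H_{z,j}\otimes\Psi_{z,i,h}\;\Pi^\infty_z\,\nu(dz).$$
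Now sum over $I$ and multiply by $d^{-k/2}$. The errors grow by a factor of at most
$d^{k/2}$, so the series remains asymptotic.

Decompose $W_{j,i,h}$ into Hoeffding components in $y_1,\dots,y_k$: in each component
$s$ of these variables are integrated against $\rho$ and the others are centred.
Components with $s>j+1$ vanish. Any other component is a kernel $V\in\cK_{k-s+h}$.
Summing over its $s$ absent indices produces a monic polynomial in $d$ of degree $s$.
The contribution of the component is therefore $\Sigma_dV$ times a finite combination
of integer powers of $\sqrt d$, with leading term $d^{\,n}$, where
$$n=\frac{s+h}2-j-i\le\frac{1-j-i}2 .$$
Thus each power of $\sqrt d$ receives finitely many contributions, and $n\ge0$ is
possible in three cases only.
\begin{enumerate}[(i)]
\item $j=i=0$. Here $W_{0,0,0}=al^2LU$ has mean zero in each of $y_1,\dots,y_k$. So
$s=0$ and $n=0$.
\item $j=0$ and $i=h=s=1$, so $n=0$. As computed in Proposition~\ref{prop:expand},
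$W_{0,1,1}=LU\otimes\psi-\omega(\bb\cdot\nabla U)\otimes r$. Integrating out one
variable $y_\iota$, and giving its name to the new variable, yields $\omega R_\iota U$.
\item $j=1$, $i=h=0$ and $s=2$, so $n=0$. The degree is $k-2$.
\end{enumerate}
This identifies $V_0$. If $k=0$, then $s=0$, and $n=-1/2$ occurs only for
$W_{0,1,1}=F_U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
By Lemma~\ref{lem:solve}, $\hat f\in\cK_0$. So, for $u_d=\hat f$ and $n=1$,
Lemma~\ref{lem:series} gives
\begin{equation}\label{eq:residual}
f-\rho(f)+\cG_du_d\sim\sum_{j\ge n}d^{-j/2}\Sigma_dG_j,\qquad G_j\in\cK,
\end{equation}
with $G_1=F_{\hat f}$. Suppose that~\eqref{eq:residual} holds for some $u_d$ and $n$.
Its left-hand side has mean zero, so the component of $G_n$ of degree $0$ has mean
zero. Let $G\in\cK_k$ be the component of $G_n$ of highest degree. By
Lemma~\ref{lem:solve} there is $U\in\cK_k$ with $\cA_kU=-G$. By
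Lemma~\ref{lem:series}, adding $d^{-n/2}\Sigma_dU$ to $u_d$ preserves the form
of~\eqref{eq:residual} and leaves $G_n$ with components of degree less than $k$ only.
After finitely many such steps $G_n=0$; let $U_n$ be the sum of the kernels used. By
induction on $n$,
$$\|f-\rho(f)+\cG_d\hat f_{N,d}\|_4=\O(d^{-(N+1)/2}).$$
Theorem~\ref{thm:general} with $p=4$ completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:counter}}

Let $\chi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1,\infty)$. Take $\rho\propto e^{-V}$, where
$$V(x):=\frac{x^2}2+\sum_{k\ge1}e^k\chi\big(e^k(x-k^2)\big).$$
Then $\sgn(x)V'(x)\ge|x|$ and $|V^{(j)}(x)|\le C_je^{(j+1)\sqrt{|x|}}$ for all $j\ge0$.
So the assumptions of~\cite{MV} hold.

(a) The mean acceptance probability $\EE[\alpha(\bx,\bY)]$ is continuous in $\bx$.
Testing the Rayleigh quotient with indicators of small balls around $\bx$ shows that
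$1-\lambda_d\le\EE[\alpha(\bx,\bY)]$ for every $\bx$. Take $\bx=(k^2,\dots,k^2)$ and
let $k\to\infty$ with $d$ and $\bZ$ fixed. Then
$V(k^2+\eps Z_i)-V(k^2)=e^k1_{\{Z_i>0\}}+\O(k^2)$. So $\alpha(\bx,\bY)\to0$ unless all
$Z_i\le0$, an event of probability $2^{-d}$.

(b) Let $d$ be large, $k:=\lceil\log d\rceil$, $y_k:=k^2+e^{-k}$ and
$f:=1_{(y_k,\infty)}$. We have $V'(x)\ge x$ for $x>0$, with equality on $[y_k,y_k+2]$.
Hence $\int_x^\infty\rho\asymp k^{-2}\rho(x)$ on $[y_k,y_k+1]$, and in particular
$\rho(f)\asymp k^{-2}\rho(y_k)$. By~\eqref{eq:fhat}, $al^2\rho(x)\hat f'(x)$ equals
$(1-\rho(f))\int_x^\infty\rho$ for $x\ge y_k$ and $\rho(f)\int_{-\infty}^x\rho$ for
$x\le y_k$. So $\hat f$ is increasing, and
$$\hat f'\asymp k^{-2}\text{ on }[y_k,y_k+1],\qquad
\hat f'\le Ck^{-2}\text{ on }[k^2,y_k],\qquad
\hat f'\le\frac{C\rho(f)}{\rho(k^2)}\le Ce^{-d}\text{ on }(-\infty,k^2].$$
Let $\eta\in(0,1)$ and $x\in[y_k,y_k+\eta\eps]$. If $Y-x\in[\eps,2\eps]$, then
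$t(x,Y)=\O(k^2\eps)$. By Lemma~\ref{lem:beta}, the acceptance probability averaged over
$\bx'$ and $\bY'$ is then at least $a$. Keeping only these upward proposals, and
treating all downward proposals as accepted, we get
$$d^{-1}\,\EE'\cG_d\hat f(x,\cdot)\ge c\eps k^{-2}-Ck^{-2}(\eta\eps+1/d)-Ce^{-d},$$
with $c,C$ independent of $\eta$. For a small fixed $\eta$ it follows that
$\EE'\cG_d\hat f\ge c\sqrt d\,k^{-2}$ on an interval of $\rho$-measure at least
$c\eps k^2\rho(f)$. Thus $\|\cG_d\hat f\|_2^2\ge c\sqrt d\,k^{-2}\rho(f)$. As
$\Var_\rho(f)\le\rho(f)$, the same lower bound, with a smaller $c$, holds for
$\|f-\rho(f)+\cG_d\hat f\|_2^2$.

Finally, $P_d$ is a positive operator. Indeed, on the line $\operatorname{Re}z=1/2$ the
measure $\nu$ in~\eqref{eq:mellin} is positive and
$\rho_d(\bx)\wedge\rho_d(\by)=\int\overline{\rho_d^z(\bx)}\rho_d^z(\by)\,\nu(dz)$, while
the kernel $\gamma(\by-\bx)$ is positive definite. By~\eqref{eq:KV},
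$\var_d(g)\ge\|g\|_2^2$ for every $g$ of mean zero, and (b) follows.\qed

\section{Technical results}\label{sec:technical}

This section uses the notation of Section~\ref{sec:results} and of the beginning of
Section~\ref{sec:proofs}.

\subsection{Estimates on the line}

\begin{lem}\label{lem:tails}
\begin{enumerate}[(a)]
\item If $0\le x\le y$ or $y\le x\le0$, then $\rho(y)\le Ce^{-c|y-x|}\rho(x)$.
Consequently $\rho(x)\wedge\rho(y)\le C\rho(s)$ whenever $s\in[x,y]$, and moderate
functions lie in every $L^p$.
\item The functions $b$ and $M$ are moderate, and $\rho^\eta$ is Lipschitz for every
$\eta>0$. Moreover $M\ge1+|b|$, and $1\wedge|t(x,y)|\le M(s)|y-x|$ whenever
$s\in[x,y]$.
\item For $q\ge1$, $n\in\NN$ and locally Lipschitz $v$ on $\RR^n$ with
$|\nabla v|\in L^q(\rho_n)$,
\begin{equation}\label{eq:poincare}
\|v-\rho_n(v)\|_q\le C\big\||\nabla v|\big\|_q,\qquad\text{with $C$ independent of $n$.}
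\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows by integrating $b$ and using~\eqref{eq:A}. By (a) and~\eqref{eq:A},
$|b(x)|\le|b(0)|+C|x|\rho(x)^{-\eta}$ for every $\eta>0$, and $|x|$ is moderate. So $b$
is moderate and $(\rho^\eta)'=\eta b\rho^\eta$ is bounded. Therefore
$$1\wedge|t(s,y)|\le C|e^{\eta t(s,y)}-1|\le C\rho(s)^{-\eta}|y-s|,$$
so $M$ is moderate. The rest of (b) follows from the definition of $M$ and the triangle
inequality.

Bobkov and Houdr\'e~\cite{BH} proved that~\eqref{eq:poincare} holds, with a constant
depending only on $q$ and $K$, whenever
$\min\{\int_{-\infty}^x\rho,\int_x^\infty\rho\}\le K\rho(x)$ for all $x$. This condition
holds by (a).
\end{proof}

In particular, $\rho$ times a moderate function vanishes at infinity. This justifies
our integrations by parts, and gives $\rho(r)=0$ and $\rho(b')=-J$.

\begin{lem}\label{lem:poisson}
\begin{enumerate}[(a)]
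\item The space $\cC$ is dense in $(\cW,\|\cdot\|_*)$, and
$\|u-\rho(u)\|_2+\|Lu\|_2+\|bu'\|_2\le C\|u\|_*$ on $\cW$.
\item If $p>2$, or if $p=2$ and~\eqref{eq:R} holds, then
$\|\hat f\|_*\le C\|f-\rho(f)\|_p$ for all $f\in L^p(\rho)$.
\end{enumerate}
\end{lem}

\begin{proof}
For the density, multiply $u'$ by smooth cut-offs and mollify. The inequality in (a)
follows from $M\ge1+|b|$ and~\eqref{eq:poincare}.

For (b) assume $\rho(f)=0$. For $x\ge0$ we have
$al^2\rho(x)\hat f'(x)=\int_x^\infty f\rho$. By Lemma~\ref{lem:tails}(a),
$$\rho(x)^{1/p}|\hat f'(x)|\le C\int_x^\infty e^{-c(1-1/p)(y-x)}\rho(y)^{1/p}|f(y)|\,dy,$$
and similarly for $x\le0$. Young's inequality gives $\|\hat f'\|_p\le C\|f\|_p$ for
every $p\ge2$. If $p>2$, H\"older's inequality gives $\|M\hat f'\|_2\le C\|f\|_p$. The
claim then follows from $\hat f''=L\hat f-b\hat f'$.

Under~\eqref{eq:R} the function $(1+b^2)^{-1/2}$ is Lipschitz. So
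$|b(y)|\le C(1+|b(s)|)$ whenever $|y-s|\le c/(1+|b(s)|)$, and hence $M\le C(1+|b|)$.
For $u\in\cC$, integration by parts gives $\rho((b^2-b')u'^2)=2\rho(bu'Lu)$. Thus
$$(1-\vartheta)\|bu'\|_2^2\le C\|u'\|_2^2+2\|bu'\|_2\|Lu\|_2,$$
and so $\|Mu'\|_2\le C(\|u'\|_2+\|Lu\|_2)$. By (a) this extends to $\cW$. Hence
$\|M\hat f'\|_2\le C\|f\|_2$ for bounded $f$. Convergence of $f$ in $L^2(\rho)$ implies
pointwise convergence of $\hat f'$, so Fatou's lemma extends the bound to all of
$L^2(\rho)$.
\end{proof}

\begin{lem}\label{lem:discrete}
For $j\in\{0,1\}$ and $\phi\in L^2(\rho)$,
\begin{equation}\label{eq:average}
\Big\||y-x|^j\int_{[x,y]}|\phi|\Big\|_{L^2(\mu)}\le C\eps^{j+1}\|\phi\|_2 .
\end{equation}
If $u\in\cC$, then~\eqref{eq:du} holds. If moreover $v=v_0+v_1$, with $v_0,v_1$ bounded
and $v_1$ locally absolutely continuous, then
\begin{equation}\label{eq:consistent}
\Big|\eps^{-2}\int\delta u\,\delta v\,d\mu+\rho(vLu)\Big|
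\le C\|u\|_*\big(\|v_0\|_2+\eps\|v_1'\|_2\big).
\end{equation}
\end{lem}

\begin{proof}
For fixed $s$ and $h$, the set of $x$ with $s\in[x,x+h]$ has length $|h|$. By
Cauchy--Schwarz and Lemma~\ref{lem:tails}(a), the square of the left-hand side
of~\eqref{eq:average} is therefore at most $C\rho(\phi^2)\int|h|^{2j+2}\gamma(h)\,dh$.
This proves~\eqref{eq:average}. By Lemma~\ref{lem:tails}(b),
$(\eps+1\wedge|t|)|\delta u|\le(\eps+|y-x|)\int_{[x,y]}M|u'|$, which
gives~\eqref{eq:du}.

For~\eqref{eq:consistent} we use two bounds, valid for $s\in[x,y]$:
\begin{equation}\label{eq:two}
|\delta u-(y-x)u'(s)|\le|y-x|\int_{[x,y]}|u''|,\qquad
|\rho(x)\wedge\rho(y)-\rho(s)|\le C\rho(s)M(s)|y-x| .
\end{equation}
The second holds because the ratio $(\rho(x)\wedge\rho(y))/\rho(s)$ is bounded above
and its logarithm is $t(s,x)$ or $t(s,y)$.

By symmetry, $\int\delta u\,\delta v_0\,d\mu=-2\int\delta u\,v_0(x)\,d\mu$. Replace
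$\delta u$ by $(y-x)u'(x)$, and then $\rho(x)\wedge\rho(y)$ by $\rho(x)$. The resulting
integral is zero. By~\eqref{eq:two} and~\eqref{eq:average}, the two errors are at most
$C\eps^2\|u''\|_2\|v_0\|_2$ and $C\eps^2\rho(M|u'v_0|)$. Since also
$|\rho(v_0Lu)|\le C\|u\|_*\|v_0\|_2$, this proves~\eqref{eq:consistent} for $v_0$.

In $\int\delta u\,\delta v_1\,d\mu$ write $\delta v_1=\int_x^yv_1'(s)\,ds$. Replace
$\delta u$ by $(y-x)u'(s)$, and then $\rho(x)\wedge\rho(y)$ by $\rho(s)$. The resulting
integral is
$$\rho(u'v_1')\int h^2\gamma(h)\,dh=-\eps^2\rho(v_1Lu).$$
The two errors are at most $C\eps^3\|u''\|_2\|v_1'\|_2$ and $C\eps^3\rho(M|u'v_1'|)$.
This proves~\eqref{eq:consistent} for $v_1$.
\end{proof}

\subsection{Negative moments of the acceptance rate}

Let $W:=\sum_{i=2}^dt(x_i,Y_i)$ and $\bar\alpha(\bx'):=\EE[1\wedge e^W]$.

\begin{lem}\label{lem:accept}
For every $k\in\NN$ we have $\sup_d\EE'[\bar\alpha^{-k}]<\infty$.
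\end{lem}

\begin{proof}
Let $\eta>0$. Since $\rho^\eta$ is Lipschitz, $\rho(y)^\eta\ge\rho(x)^\eta/2$ whenever
$|y-x|\le c\rho(x)^\eta$. As $b$ and $b'$ are moderate, a large enough multiple $K$ of
$\rho^{-\eta}$ satisfies
$$|b(y)|\le K(x)\quad\text{and}\quad|b'(y)|\le K(x)^2\qquad
\text{whenever }|y-x|\le1/K(x).$$
Put $s_i:=\eps K(x_i)$ and let $\Omega$ be the event that $|Y_i-x_i|\le1/K(x_i)$ for
all $i\ge2$. There is an absolute integer $n_0$ with
$\PP(|Z_1|\le1/s)\ge(1+s^2)^{-n_0}$ for all $s>0$, because this probability is at least
$1-s^2$, and at least $c/s$ when $s\ge1/2$. Hence
$\PP(\Omega)\ge\prod_i(1+s_i^2)^{-n_0}$.

Given $\Omega$, the increments $Y_i-x_i$ are independent and symmetric, with second
moments at most $\eps^2\wedge K(x_i)^{-2}$. Let $T:=\sum_i1\wedge s_i^2$. In the Taylor
expansion of $W$, the linear part has conditional second moment at most $T$, and the
remainder has conditional absolute mean at most $T/2$. So
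$$\EE\big[|W|\,\big|\,\Omega\big]\le\sqrt T+T/2\le\tfrac12+T
\le\tfrac12+2\sum_i\log(1+s_i^2).$$
By Jensen's inequality, $\bar\alpha\ge e^{-1/2}\prod_i(1+s_i^2)^{-n_0-2}$. Put
$n:=k(n_0+2)$, which does not depend on $\eta$, and choose $\eta<1/(2n)$. Then
$\rho(K^{2n})<\infty$, so $\rho((1+\eps^2K^2)^n)\le1+C/d$. By independence,
$\EE'[\bar\alpha^{-k}]\le e^{k/2}(1+C/d)^d$.
\end{proof}

\subsection{The Metropolis kernel as a mixture of product kernels}\label{sec:fourier}

For $\theta\in(0,1)$, Fourier inversion applied to $e^{-\theta t}(1\wedge e^t)$ gives
\begin{equation}\label{eq:mellin}
1\wedge e^t=\int e^{zt}\,\nu(dz),\qquad z=\theta+\mathrm i\xi,\quad
\nu(dz):=\frac{d\xi}{2\pi z(1-z)},\quad t\in\RR .
\end{equation}
The complex measure $\nu$ has finite total variation. The function
$\Pi^\infty_z:=\exp(-l^2Jz(1-z)/2)$ is the moment generating function of
$W_\infty\sim N(-l^2J/2,l^2J)$. So, for every $\theta$,
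$$B(t):=\EE[1\wedge e^{t+W_\infty}]=\int e^{zt}\,\Pi^\infty_z\,\nu(dz).$$
The substitution $z\mapsto1-z$ shows that $B(t)=e^tB(-t)$. Moreover,
\begin{equation}\label{eq:moments}
\int z^j\,\Pi_z^\infty\,\nu(dz)=B^{(j)}(0)=2a,\quad a,\quad a-\kappa,\quad
a-\tfrac32\kappa\qquad\text{for }j=0,1,2,3 .
\end{equation}
The first value is the limiting acceptance rate~\cite[Prop.~2.4]{RGG}. For the others
take $\theta=1/2$, where $\Pi^\infty_z\nu(dz)$ is even in $\xi$. Then $z$, $z(1-z)$ and
$z^2(1-z)$ integrate to $a$, $\kappa$ and $\kappa/2$ respectively.

From now on $\theta=1/8$ and $\tau:=\eps^2/2$. For functions on $\RR^m$, with $m$
fixed, define
$$T_zv(\bx):=\EE\Big[v(\bY)\Big(\frac{\rho_m(\bY)}{\rho_m(\bx)}\Big)^z\Big]
=\rho_m^{-z}e^{\tau\Delta}(\rho_m^zv)(\bx),\qquad D_zv:=\rho_m^{-z}\Delta(\rho_m^zv).$$
The map $v\mapsto\rho_m^zv$ is an isometry of $L^8(\rho_m)$ onto $L^8(d\bx)$, where the
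heat semigroup is a strongly continuous contraction semigroup. Hence $T_z$ is a
contraction on $L^8(\rho_m)$, and
\begin{equation}\label{eq:taylor}
\Big\|T_zv-\sum_{j<N}\frac{\tau^j}{j!}D_z^jv\Big\|_8\le\tau^N\|D_z^Nv\|_8
\qquad\text{if }\rho_m^zv\in W^{2N,8}(\RR^m).
\end{equation}
In one variable, $D_z1=zb'+z^2b^2$; there we put $\varphi_z:=T_z1$ and
$\bar\varphi_z:=\rho(\varphi_z)$. Finally let $\Pi_z:=\prod_{i=m+1}^d\varphi_z(x_i)$.

\begin{lem}\label{lem:phi}
There is $c>0$ such that, with $\Lambda:=\exp(-c(1\wedge\eps^2\xi^2))$,
$$\|\varphi_z\|_8\le\Lambda,\qquad\|\varphi_z-1\|_8\le C|z|^2/d,\qquad
|\bar\varphi_z-e^{-\tau Jz(1-z)}|\le C|z|^4/d^2 .$$
For fixed $z$ we have $d(\varphi_z-1)\to\frac{l^2}2D_z1$ in $L^8(\rho)$.
\end{lem}

\begin{proof}
Since $\rho^z\in W^{2,8}(\RR)$, the second bound is~\eqref{eq:taylor}, and the limit is
the definition of the generator of the heat semigroup. Next,
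$\bar\varphi_z=\int\rho^{1-z}e^{\tau\Delta}\rho^z\,dx$. As a function of $\tau$ this has
value $1$ and derivative $-Jz(1-z)$ at $0$. Its second derivative
$\int(\rho^{1-z})''e^{\tau\Delta}(\rho^z)''dx$ is at most $C|z|^4$ in modulus, by
Cauchy--Schwarz. This gives the third bound, because $\operatorname{Re}(z(1-z))>0$.

For the first bound, choose a non-degenerate compact interval $I$ on which $b$ does not
vanish. Then $\varphi_z(x)$ is the Fourier transform at $\xi$ of the image of
$e^{\theta t(x,y)}\gamma(y-x)\,dy$ under $y\mapsto t(x,y)$. This image is a positive
measure of mass $\varphi_\theta(x)$. For $x\in I$ the map is bi-Lipschitz near $x$,
uniformly in $x$, so the image dominates $c_1/\eps$ times Lebesgue measure on
$[-c_2\eps,c_2\eps]$. Hence, on $I$, we have $\varphi_\theta\ge2c_1c_2$ and
$$|\varphi_z|\le\varphi_\theta-2c_1c_2\Big(1-\Big|\frac{\sin(c_2\eps\xi)}{c_2\eps\xi}\Big|\Big)
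\le\varphi_\theta-c(1\wedge\eps^2\xi^2).$$
Everywhere $|\varphi_z|\le\varphi_\theta$, and $\|\varphi_\theta\|_8\le1$. Thus
$\|\varphi_z\|_8^8\le\rho(\varphi_\theta^7|\varphi_z|)\le1-c(1\wedge\eps^2\xi^2)$.
\end{proof}

We use Burkholder's inequality in the following form: for martingale differences $X_i$
and $p\ge2$,
\begin{equation}\label{eq:burkholder}
\Big\|\sum_iX_i\Big\|_p\le C_p\Big(\sum_i\|X_i\|_p^2\Big)^{1/2}.
\end{equation}

\begin{lem}\label{lem:product}
\begin{enumerate}[(a)]
\item $\|\Pi_z\|_8\le Ce^{-c(d\wedge\xi^2)}$.
\item For $N\in\NN$, with $K$ ranging over subsets of $\{m+1,\dots,d\}$,
$$\Big\|\Pi_z-\sum_{|K|<N}\bar\varphi_z^{\,d-m-|K|}
\prod_{i\in K}(\varphi_z(x_i)-\bar\varphi_z)\Big\|_8
\le C_N|z|^{2N}d^{-N/2}e^{-c(d\wedge\xi^2)}.$$
\item If $|\xi|\le\sqrt d$, then $\|\Pi_z-\Pi_z^\infty\|_8\le Cd^{-1/2}e^{-c\xi^2}$. For
fixed $z$,
$$\big\|\sqrt d\,(\Pi_z-\Pi_z^\infty)-\tfrac12l^2\,\Pi_z^\infty S_d(zb'+z^2b^2)\big\|_8
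\longrightarrow0 .$$
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:phi} and independence. For (b), label the factors
$1,\dots,n$ and put $X_i:=\varphi_z(x_i)-\bar\varphi_z$. Let $\Theta_{N,n}$ be the sum of
the terms with $|K|\ge N$ in the expansion of $\prod_{i\le n}(\bar\varphi_z+X_i)$.
Grouping the terms by the largest element of $K$ gives, for $N\ge1$,
$$\Theta_{N,n}=\sum_{i\le n}\bar\varphi_z^{\,n-i}X_i\,\Theta_{N-1,i-1},$$
a sum of martingale differences. We have $\|\Theta_{0,n}\|_8\le\Lambda^n$ and
$|\bar\varphi_z|\le\Lambda$. By~\eqref{eq:burkholder} and induction on $N$,
$\|\Theta_{N,n}\|_8\le(C\sqrt n\,\|X_1\|_8)^N\Lambda^{n-N}$. Since
$\|X_1\|_8\le C|z|^2/d$, this proves (b).

After decreasing the constant in $\Lambda$, we also have
$|e^{-\tau Jz(1-z)}|\le\Lambda$. The $d$-th power of $e^{-\tau Jz(1-z)}$ is
$\Pi_z^\infty$. So Lemma~\ref{lem:phi} and telescoping give
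$|\bar\varphi_z^{\,d-m}-\Pi_z^\infty|\le C|z|^4d^{-1}e^{-c(d\wedge\xi^2)}$. The first
claim in (c) now follows from (b) with $N=1$. The second follows from (b) with $N=2$,
the limit in Lemma~\ref{lem:phi} and~\eqref{eq:burkholder}. The terms $2\le i\le m$ of
$S_d$ contribute only $\O(d^{-1/2})$.
\end{proof}

\begin{lem}\label{lem:beta}
For real $t$ with $|t|\le1$,
$$\EE[1\wedge e^{t+W}]=(1\wedge e^t)\big(2a+\beta_1(\bx',t)+\beta_2(\bx',t)\big),$$
where $\beta_1$ is even in $t$, $\|\beta_1(\cdot,t)\|_8\le C(\eps+|t|)$ and
$\|\beta_2(\cdot,t)\|_8\le C\eps(\eps+|t|)$.
\end{lem}

\begin{proof}
Take $m=1$. By~\eqref{eq:mellin},
$$\beta_0(\bx',t):=\EE[1\wedge e^{t+W}]-B(t)=\int e^{zt}(\Pi_z-\Pi^\infty_z)\,\nu(dz).$$
Split the integral at $|\xi|=\sqrt d$, and use Lemma~\ref{lem:product}(a),(c) and
$|e^{zt}-1|\le C(1\wedge|zt|)$. This gives $\|\beta_0(\cdot,t)\|_8\le C\eps$ and
$\|\beta_0(\cdot,t)-\beta_0(\cdot,0)\|_8\le C\eps|t|+Ce^{-cd}$. The identity
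$B(t)=e^tB(-t)$ says that $B(t)=(1\wedge e^t)B(|t|)$, and $B$ is Lipschitz. So we may
take
$$\beta_1:=B(|t|)-2a+\beta_0(\cdot,0),\qquad
\beta_2:=\frac{\beta_0(\cdot,t)}{1\wedge e^t}-\beta_0(\cdot,0).$$
\end{proof}

\subsection{The Poisson equation for \texorpdfstring{$\cA_k$}{A\_k}}

Let $L_0^2$ be the space of functions in $L^2(\rho)$ with mean zero, and put
$\cB:=\cG+\omega\,r\langle r,\cdot\rangle$ on $L^2_0$. Then $\cA_k$ is the sum of $\cG$
acting on $x$ and of $\cB$ acting on each $y_j$.

\begin{lem}\label{lem:Ak}
The operator $\cA_k$ is essentially self-adjoint on $\cC\otimes\cC_0^{\otimes k}$.
Moreover $-\cB\ge c>0$, and hence $-\cA_k\ge c$ for $k\ge1$.
\end{lem}

\begin{proof}
On $\cC_0$ the operator $-\cG$ is symmetric and, by~\eqref{eq:poincare}, bounded below
by a positive constant. By Lemma~\ref{lem:poisson} its range is dense in $L_0^2$. So
$\cG$ is essentially self-adjoint on $\cC_0$, and therefore on $\cC$. The bounded
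symmetric perturbation $\cB$ is essentially self-adjoint on $\cC_0$. A sum of operators
acting on different tensor factors is essentially self-adjoint on the tensor product of
cores~\cite[Thm~VIII.33]{RS}, which gives the first claim.

For $u\in\cC_0$ we have $\langle r,u\rangle=-\rho(bu')$, so
$-\langle\cB u,u\rangle\ge(al^2-\omega J)\|u'\|_2^2$. With $s=l\sqrt J/2$ and
$Z\sim N(0,1)$,
$$al^2-\omega J=l^2\big((1+s^2)\Phi(-s)-s\Phi'(s)\big)=l^2\,\EE[(Z-s)_+^2]>0 .$$
The second claim follows from~\eqref{eq:poincare}.
\end{proof}

\begin{lem}\label{lem:solve}
Let $b\in\cD_1$ and $G\in\cK_k$, with $\rho(G)=0$ if $k=0$. Then $\cA_kU=G$ for some
$U\in\cK_k$. In particular $\hat f\in\cD_1$ whenever $f\in\cD_1$.
\end{lem}

\begin{proof}
Let $p\ge2$. The Markov semigroup $e^{t\cG}$ is a contraction on $L^\infty$ and has a
spectral gap in $L^2$. By interpolation, $\|e^{t\cG}v\|_p\le Ce^{-ct}\|v\|_p$ whenever
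$\rho(v)=0$. The same bound holds for $e^{t\cB}$, by Duhamel's formula
$$e^{t\cB}v=e^{t\cG}v+\omega\int_0^t\langle r,e^{s\cB}v\rangle\,e^{(t-s)\cG}r\,ds$$
and Lemma~\ref{lem:Ak}. Applying these bounds one variable at a time, we get
$\|e^{t\cA_k}G\|_p\le Ce^{-ct}$. So $U:=-\int_0^\infty e^{t\cA_k}G\,dt$ lies in $\cH_k$
and in every $L^p$, and it solves $\cA_kU=G$, in particular in the sense of
distributions.

It remains to prove regularity. Put $m=k+1$. For $s\in\mathbb Z$ let $\mathcal V_s$ be
the space of distributions $v$ such that $\rho_m^\eta v\in W^{s,2}(\RR^m)$ for all
$\eta\in(0,1)$. If $\phi\in\cD_m$, then $\rho_m^{\eta/2}\phi$ and all its derivatives
are bounded and integrable. So $\mathcal V_s$ contains $\cD_m$ and is stable under
multiplication by $\cD_m$. It follows that differentiation maps $\mathcal V_s$ into
$\mathcal V_{s-1}$. For $s\ge0$ each $R_j$ preserves $\mathcal V_s$, because
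$$\rho_m^\eta R_jv=(\rho^\eta r)(y_j)\int(\rho^{1-\eta}r)(y_j)\,\rho_m^\eta v\,dy_j .$$
Since $\rho_m^{\eta/2}U\in L^{2/\eta}(d\bx)$, H\"older's inequality gives
$U\in\mathcal V_0$. If $U\in\mathcal V_s$ with $s\ge0$, the equation shows that
$\Delta U\in\mathcal V_{s-1}$. Then $\Delta(\rho_m^\eta U)\in W^{s-1,2}$, and so
$U\in\mathcal V_{s+1}$. Thus $U$ and all its derivatives lie in every $\mathcal V_s$,
and Sobolev embedding gives $U\in\cD_m$.

Finally, $\hat f\in\cW$ lies in the domain of $\cA_0=\cG$ by Lemma~\ref{lem:poisson},
and the kernel of $\cG$ consists of the constants. So $\hat f$ differs by a constant
from the solution just constructed for $G=\rho(f)-f$.
\end{proof}

\end{document}
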